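\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\di}{div}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\rs}{\sqrt{\sigma}}
\newcommand{\df}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title[Infinitely many admissible positions of transonic shocks]{Infinitely many admissible positions of transonic shocks for steady Euler flows in a 3-D axisymmetric nozzle}
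\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{steady Euler system; axisymmetric nozzles; transonic shocks; receiver pressure; multiplicity}
\subjclass[2020]{35Q31, 35R35, 35L67, 35B25, 76H05}

\begin{abstract}
We study transonic shocks for the steady Euler system in an axisymmetric nozzle whose wall and receiver pressure differ by $O(\sigma)$ from those of a plane normal shock. Fang and Gao constructed one such shock, at a fixed distance from the exit, when the mean receiver pressure lies in an explicit interval. Here the position of the front is not restricted. We show that a solution near the normal shock is determined by the point where its front meets the axis, and we derive equations for this point which remain valid near the exit. Under a monotonicity condition on the data we prove that, for each small $\sigma$, some receiver pressure admits infinitely many transonic shocks. This happens even for strictly expanding nozzles with a constant receiver pressure in the interval of Fang and Gao. For expanding nozzles we also find the lowest admissible pressure and count the solutions near it.
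\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We ask where a transonic shock can stand in a finite, almost cylindrical nozzle when the pressure at the exit is given. The flows are steady, axisymmetric and free of swirl, so the 3-D Euler system reads
\begin{equation}\label{euler}
\begin{aligned}
&\partial_z(r\rho u)+\partial_r(r\rho v)=0,&&\partial_z(r\rho u^2+rp)+\partial_r(r\rho uv)=0,\\
&\partial_z(r\rho uB)+\partial_r(r\rho vB)=0,&&\partial_z(r\rho uv)+\partial_r(r\rho v^2+rp)=p.
\end{aligned}
\end{equation}
Here $u,v$ are the axial and radial velocities, $\rho$ is the density, $p$ is the pressure, and $B=\frac12(u^2+v^2)+\frac{\gamma p}{(\gamma-1)\rho}$ with $\gamma>1$. The entropy $s$ is given by $p=(\gamma-1)e^{s/c_v}\rho^\gamma$.

\subsection{Plane normal shocks.}
Fix constant states $\bar U_\pm$ with velocities $(\bar q_\pm,0)$, $\bar q_\pm>0$, such that
\[
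[\bar\rho\bar q]=[\bar p+\bar\rho\bar q^2]=[\bar B]=0,\qquad[\bar p]>0,
\]
where $[\,\cdot\,]$ is the value behind the shock minus the value ahead of it. Their Mach numbers satisfy $\bar M_->1>\bar M_+$. They can be joined across any section $z=\text{const}$ of the flat nozzle $r<1$. We shall use the positive constants
\[
\fa=\frac{1-\bar M_+^2}{\bar\rho_+\bar q_+^2},\quad
\fb=\frac{\bar\rho_+\bar q_+^2}{[\bar p]},\quad
\beta=\frac{(\gamma-1)[\bar p]}{2\gamma\bar p_+}<\frac12,\quad
\kappa=1-\beta,\quad \dot k=2\beta+\frac1{\fb}.
\]

\subsection{The transonic shock problem and the main results.}
The perturbed nozzle is
\[
0<z<L,\quad r<1+\varphi(z),\qquad\varphi(z)=\int_0^z\tan(\sigma\Theta),
\]
where $\sigma>0$ is small and $\Theta$ is a smooth function vanishing for $z\le0$. The gas enters with the state $\bar U_-$ and continues as a supersonic flow $U_-$ (Lemma \ref{lem:super}). The receiver pressure is $\bar p_++\sigma P_{\rm e}(r)$ with $P_{\rm e}\in C^\infty([0,2])$. Let $\delta_0>0$ be a small constant, independent of $\sigma$.

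\medskip
\noindent\textbf{The free boundary problem \textit{FBPC}.} Find a $C^1$ front $z=f(r)$, joining the axis to the wall within $0<z<L$, and a flow $U_+$ behind it, such that:
\begin{enumerate}
\item $U_+$ is continuous up to the boundary and $|U_+-\bar U_+|\le\delta_0$, while $p$ and $(v/u)\mathbf e_r$ belong to $W^{1,4}$ of the 3-D region behind the front;
\item the flow equal to $U_-$ ahead of the front and to $U_+$ behind it is a weak solution of \eqref{euler};
\item $v/u=\varphi'$ on the wall, and $p=\bar p_++\sigma P_{\rm e}(r)$ at $z=L$.
\end{enumerate}
\medskip

Such a flow is subsonic behind the front and satisfies the entropy condition $[p]>0$. We describe the position of the front by its distance from the exit along the axis,
\[
d=L-f(0).
\]
We keep the shape of the receiver pressure fixed and vary its level:
\[
P_{\rm e}=P_0+2\lambda/\fa,\qquad\int_0^1rP_0\dif r=0 .
\]
Let
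\[
\cR(z)=\int_0^L\Theta-\dot k\int_0^z\Theta,\qquad\cR_*=\min_{[0,L]}\cR,\qquad\cR^*=\max_{[0,L]}\cR .
\]
Fang and Gao \cite{FG} proved that if $\Theta>0$ on $(0,L)$ and $\lambda\in(\cR_*,\cR^*)$ is fixed, then for small $\sigma$ there is at least one transonic shock. Its front is close to the section where $\cR(z)=\lambda$. Our $\lambda$ is their $\mathcal P_{\rm e}$, and their weighted H\"older estimates imply condition (1).

Two more objects are needed. Let $T(z,r)$ solve the wave equation in the unit disc
\begin{equation}\label{T}
(\bar M_-^2-1)T_{zz}=T_{rr}+T_r/r,\qquad T_r(z,1)=(\bar M_-^2-1)\Theta'(z),\qquad T|_{z\le0}=0,
\end{equation}
and put
\begin{equation}\label{G}
G(r)=\fb\big(\fa P_{\rm e}(r)-(1-\dot k)T(L,r)\big)=G_0(r)+2\fb\big(\lambda-\cR(L)\big).
\end{equation}
Up to a factor, $G$ is the excess of the receiver pressure over the pressure behind a normal shock placed at the exit. The function $G_0$ does not depend on $\lambda$, and $\int_0^1rG_0\dif r=0$. For $\alpha>0$ let $H$ solve
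\begin{equation}\label{ode}
H\Big(H''+\frac{H'}r\Big)+\kappa H'^2+G=0,\qquad H(0)=\alpha,\quad H'(0)=0 .
\end{equation}
If $H$ stays positive on $[0,1]$, we set $S(\alpha,\lambda)=H'(1)$.

Throughout, $|\lambda|\le\lambda_0$, where $\lambda_0>1+\sup|\cR|+\sup|G_0|/\fb$ is arbitrary but fixed. Unless otherwise indicated, constants and the smallness of $\sigma$ depend only on the gas, $\bar U_\pm$, $L$, $\Theta$, $P_0$ and $\lambda_0$.

\begin{thm}\label{thm:A}
The following hold for all small $\sigma$, with no sign condition on $\Theta$.
\begin{enumerate}
\item[(i)] Two solutions of \textit{FBPC} with the same $\lambda$ and the same $d$ coincide. Every solution satisfies, behind the front,
\[
|p-\bar p_+|+|\rho-\bar\rho_+|+|u-\bar q_+|\le C\sigma,\qquad|v|+|f'|\le\frac{C\sigma}{d+\rs}.
\]
\item[(ii)] There are a constant $K$ and a $C^3$ function $\Lambda_\sigma(d)=\cR(L-d)+O(\sigma/d^2)$ on $[K\rs,L]$ such that every solution with $d\ge K\rs$ satisfies $\lambda=\Lambda_\sigma(d)$. Conversely, each root $d\le L-C\sigma$ of this equation gives a solution. Solutions exist for all
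\[
\cR_*+C\sigma^{1/3}\le\lambda\le\cR^*-C\sigma^{1/3},
\]
and there are none for $\lambda<\cR_*-C\rs$.
\item[(iii)] Let $\mathcal K\subset\{\alpha>0\}$ be a compact subset of the domain of $S$. For $\sigma\le\sigma_0(\mathcal K)$ there is a function $S_\sigma=S+O(\rs)$ in $C^1(\mathcal K)$ such that, for $(\alpha,\lambda)\in\mathcal K$, a solution with $d=\alpha\rs$ exists if and only if $S_\sigma(\alpha,\lambda)=0$.
\end{enumerate}
\end{thm}

Our principal result concerns the limit $d\to0$ with $\sigma$ fixed.

\begin{thm}\label{thm:B}
Assume that $G_0$ is nondecreasing on $[0,1]$ and $G_0\not\equiv0$. Then for every small $\sigma$:
\begin{enumerate}
\item[(i)] each $d\in(0,L-C\sigma]$ is the position of a solution of \textit{FBPC} for some $\lambda$;
\item[(ii)] there is $\lambda_\sigma$, with $0<\lambda_\sigma-\cR(L)<|G_0(0)|/(2\fb)$, for which \textit{FBPC} has infinitely many solutions. Their positions accumulate at $d=0$.
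\end{enumerate}
\end{thm}

The theorem applies to the flat nozzle with any increasing $P_{\rm e}$. It also applies in the setting of \cite{FG} with a uniform receiver pressure.

\begin{cor}\label{cor}
Let $\Theta(z)=\Theta_1(z/L)$, where $\Theta_1>0$ on $(0,1]$ and $(\dot k-1)\Theta_1'(1)>0$. Fix $L$ large. For every small $\sigma$ there is a constant receiver pressure, with $\cR_*<\lambda<\cR^*$, for which this strictly expanding nozzle carries infinitely many transonic shocks.
\end{cor}

In two other ranges of pressure the solutions can be counted exactly.

\begin{thm}\label{thm:C}
Let $\Theta>0$ on $(0,L]$.
\begin{enumerate}
\item[(i)] If $G_0\not\equiv0$, there is $c_0>0$ with the following property. For small $\sigma$ there is a number
\[
\lambda^\flat_\sigma=\cR_*+3\Big(\frac{\dot k^2\Theta(L)^2Q}{4}\,\sigma\Big)^{1/3}+O(\sigma^{2/3}),\qquad
Q=\frac\beta\fb\int_0^1\Big(\int_0^rr'G_0\dif r'\Big)^2\frac{\dif r}r,
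\]
such that \textit{FBPC} has no solution for $\lambda<\lambda_\sigma^\flat$, exactly one for $\lambda=\lambda_\sigma^\flat$, and exactly two for $\lambda_\sigma^\flat<\lambda\le\cR_*+c_0$.
\item[(ii)] Fix $\lambda$ such that $G>0$ on $[0,1]$. For small $\sigma$ there is exactly one solution if $\lambda<\cR^*$, and none if $\lambda>\cR^*$.
\end{enumerate}
\end{thm}

\begin{rem}
We take smooth data, whereas \cite{FG} is stated for $C^{2,\alpha}$ data. Only finitely many derivatives are used. The counts refer to the class (1). For fronts that come within $o(\rs)$ of the exit away from the axis, Theorem \ref{thm:A}(i) still holds, but we do not decide in general whether they exist.
\end{rem}

The main difficulty is that the subsonic region degenerates near the exit. When its thickness is of order $\rs$, the curvature of the shock polar enters at leading order, and the front is approximately $z=L-\rs H(r)$. As $\alpha\to0$, the solutions of \eqref{ode} wind around a solution with a conical point on the axis. This winding is caused by the term $H'/r$, and so by the third dimension. Its amplitude tends to zero with $\alpha$, so no error bound of fixed order in $\sigma$ can prove Theorem \ref{thm:B}(ii). We therefore compare two exact Euler flows, in norms adapted to the local thickness, and bound the error by a small multiple of their difference.

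The receiver pressure problem goes back to Courant and Friedrichs \cite{CoF}. For flat nozzles with other exit conditions see Chen--Feldman \cite{CF} and Park--Ryu \cite{PR}. For axisymmetric flows in conical nozzles see Li--Xin--Yin \cite{LXY} and Weng--Xie--Xin \cite{WXX}. The idea of locating the front in an almost flat nozzle by a solvability condition is due to Fang and Xin \cite{FX}, and \cite{FG} is the work closest to ours. The method has since been extended to large swirl \cite{FGXZ}, to rotating plane flows \cite{Z}, and to 3-D rectangular nozzles with small forces \cite{WY}. These constructions start from a section at a fixed distance from the exit. Fang, Gao and Xiang \cite{FGX} give a uniqueness theorem for plane nozzles with straight expanding walls and constant receiver pressure. By Corollary \ref{cor}, uniqueness cannot hold for general expanding axisymmetric nozzles.

Two of our tools have well-known antecedents. Winding around a singular radial solution is the mechanism of Joseph and Lundgren \cite{JL}; for negative powers see \cite{GW,Ko}. The splitting into a slow mean and a fast remainder follows the reduction methods of Kirchg\"assner \cite{Ki} and Mielke \cite{Mi} for elliptic problems in cylinders.

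\subsection{Organization of the paper.}
Section 2 transforms the problem to a fixed domain. Section 3 treats its linear elliptic part, uniformly in the thickness. Section 4 contains the a priori estimate and the comparison of two solutions. Section 5 studies \eqref{ode}. The solutions are constructed in Section 6, and the main results are proved in Section 7.

\section{Reformulation by the Lagrange transformation}

\subsection{The transformation and the supersonic flow.}
Let $\fm=\bar\rho_\pm\bar q_\pm$. Following \cite{WXX}, put $\xi=z$ and define $\eta$ by $\fm\eta\dif\eta=r\rho u\dif r-r\rho v\dif z$, with $\eta=0$ on the axis. This change of variables is bi-Lipschitz, and the wall becomes $\eta=1$. With
\[
V=v/u,\qquad\tau=\fm/(\rho u),\qquad w=r/\eta,
\]
we have
\begin{equation}\label{dr}
\dif(r^2/2)=\eta\tau\dif\eta+rV\dif\xi .
\end{equation}
The energy equation gives $B\equiv\bar B$. Hence $u$ and $\tau$ are smooth functions of $(p,V,s)$, even in $V$, with $\tau_s>0$. The other equations become
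\begin{equation}\label{lag}
\tau_\xi=wV_\eta+\frac{\tau V}{r},\qquad\fm v_\xi+wp_\eta=0,\qquad\eta(\fm u+p\tau)_\xi=(prV)_\eta .
\end{equation}
The first one shows that $\tau_\xi\in L^4$, so the chain rule in $\xi$ is available. Given the first two, the third reads $uu_\xi+vv_\xi+p_\xi/\rho=0$, that is, $s_\xi=0$.

\begin{lem}\label{lem:super}
For small $\sigma$ the supersonic flow exists for $-1\le\xi\le L$ and has entropy $\bar s_-$. In $C^8$,
\[
(p_--\bar p_-,\,V_-,\,w_--1)=O(\sigma),\qquad\tau_-=1+\sigma T(\xi,\eta)+O(\sigma^2).
\]
Moreover $\int_0^1\eta T(\xi,\eta)\dif\eta=\int_0^\xi\Theta$.
\end{lem}

\begin{proof}
At $\bar U_-$ we have $\tau_p=(1-\bar M_-^2)/(\bar\rho_-\bar q_-^2)<0$. So for $s=\bar s_-$ both $p$ and $u$ are smooth functions of $(\tau,V^2)$. Regard $w$ as a radial function of $y$ in the unit ball of $\mathbb R^4$, with $\eta=|y|$. By \eqref{dr}, $\tau=w(w+y\cdot\nabla w)$ and $V=\eta w_\xi$. Therefore
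\[
\eta^{-1}\tau_\eta=w\Delta w+|\nabla w|^2,\qquad\eta^{-1}(V^2)_\eta=2w_\xi(w_\xi+y\cdot\nabla w_\xi).
\]
The second equation of \eqref{lag}, divided by $\eta$, is thus a rotation invariant quasilinear equation with smooth coefficients. Its linearization at $w=1$ is the wave equation $(\bar M_-^2-1)\dot w_{\xi\xi}=\Delta\dot w$.

The data are $w=1$ for $\xi\le0$ and $w=1+\varphi(\xi)$ on $|y|=1$. They are smooth and compatible to all orders. The local existence theorem and the Sobolev energy estimates for the Dirichlet problem \cite{ST} give a solution up to $\xi=L$, with $w-1=O(\sigma)$ in any fixed $C^n$. It is radial by uniqueness. The linear energy estimates then give $w=1+\sigma\dot w+O(\sigma^2)$, where $\dot w=\int_0^\xi\Theta$ on $|y|=1$. The function $T=2\dot w+\eta\dot w_\eta$ has the stated integral and satisfies
\begin{equation}\label{Teta}
T_\eta=\eta\Delta\dot w=(\bar M_-^2-1)\eta\dot w_{\xi\xi},
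\end{equation}
which implies \eqref{T}.
\end{proof}

\subsection{The Rankine--Hugoniot conditions.}
Write the front as $\xi=L-h(\eta)$, so that $h(0)=d$, and let $P=\fa(p-\bar p_+)$ behind it. The jump conditions are
\begin{equation}\label{RH}
[\tau]=h'w[V],\qquad\fm[v]=-h'w[p],\qquad[\fm u+p\tau]=h'w[pV].
\end{equation}

\begin{lem}\label{lem:RH}
Let $U_-=(p_-,V_-,w_-)$ be at a small distance $\delta$ from $(\bar p_-,0,1)$, and let $V=V_+$ be small. Near the normal shock, \eqref{RH} with $w=w_-$ is equivalent to $P=\Pi(V,U_-)$, $s=\Sigma(V,U_-)$, $h'=\Xi(V,U_-)$. These functions are smooth, and
\begin{gather*}
\Pi=(1-\dot k)(\tau_--1)-\kappa\fb V^2+O(\delta^2+\delta|V|+V^4),\\
\Sigma=\bar s_++O(\delta+V^2),\qquad\Xi=-\fb V+O(\delta+|V|^3).
\end{gather*}
\end{lem}

\begin{proof}
Let $j=[\bar p]/\dot k$ and $I=\fm u+(p-\bar p_++j)\tau$. Differentiating $B=\bar B$ at $\bar U_+$ gives
\[
\fm u_p=-1,\quad\tau_p=\fa,\quad\fm u_s=-j\tau_s,\quad u_{VV}=-\bar q_+,\quad\tau_{VV}=1 .
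\]
Since $\fm\bar q_+-j=2j\beta\fb$, it follows that
\[
I_+=\bar I+j(P-\beta\fb V^2)+O\big(P^2+|s-\bar s_+|^2+V^4\big).
\]
Along an isentrope with $V=0$ we have $\dif I=(p-\bar p_++j)\dif\tau$. Hence $I_-=\bar I+j(1-\dot k)(\tau_--1)+O(\delta^2)$, with the same $\bar I$.

The Jacobian of $(\tau,I)$ with respect to $(p,s)$ is nonzero at $\bar U_+$, and $[\bar p]\ne0$. So the implicit function theorem applies. For $\delta=0$ the functions $\Pi,\Sigma$ are even in $V$ and $\Xi$ is odd. This and the second condition in \eqref{RH} give the expansions of $\Sigma$ and $\Xi$. The other two conditions give $[I]=h'w[(p-\bar p_++j)V]$, whose right side is $-j\fb V^2+O(\delta^2+\delta|V|+V^4)$. This proves the formula for $\Pi$.
\end{proof}

\subsection{The problem on a fixed domain.}
Put $t=(L-\xi)/h(\eta)$. The exit becomes $t=0$ and the front becomes $t=1$. Lebesgue and Sobolev spaces on the square $0<t,\eta<1$ are taken with the measure $\eta\dif\eta\dif t$. Let $F=(P,V)$, $\omega=1-\bar M_+^2$, and
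\begin{gather*}
\di V=V_\eta+V/\eta,\qquad\cH g(\eta)=\frac2{\eta^2}\int_0^\eta g(\eta')\eta'\dif\eta',\\
D_hF=(F_t,\,hF_\eta,\,hV/\eta),\qquad\cM_hF=(P_t+h\di V,\ hP_\eta-\omega V_t).
\end{gather*}
In \eqref{lag} we must replace $\partial_\xi$ by $-h^{-1}\partial_t$, and $\partial_\eta$ by $\partial_\eta-th'h^{-1}\partial_t$. Since $s=s(\eta)$, the first two equations take the form
\begin{equation}\label{pde}
\cM_hF=E\cdot D_hF .
\end{equation}
Here $E$ is a smooth matrix function of $t$ and $(F,s-\bar s_+,w-1,h')$, and it vanishes when the latter variables do. Integrating \eqref{dr} at fixed $t$ gives
\begin{equation}\label{weq}
w^2=\cH(\tau-th'wV).
\end{equation}
With $U_-^h(\eta)=U_-(L-h(\eta),\eta)$, the boundary conditions are
\begin{gather}
(P,s,h')=(\Pi,\Sigma,\Xi)(V,U_-^h)\quad\text{on }t=1,\label{bc1}\\
P(0,\eta)=\sigma\fa P_{\rm e}(\eta w(0,\eta)),\qquad V(t,0)=0,\qquad V(t,1)=\varphi'(L-th(1)).\label{bc2}
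\end{gather}

\medskip
\noindent\textbf{The problem \textit{FBPL}.} Find $h\in C^1$ with $0<h<L$, $F\in W^{1,4}$, and continuous $s(\eta)$, $w(t,\eta)$ satisfying \eqref{pde}--\eqref{bc2}, with $(F,s-\bar s_+,w-1)$ uniformly small.
\medskip

Note that $V/\eta\in L^4$ by Hardy's inequality. We have seen that a solution of \textit{FBPC} solves \textit{FBPL}.

\begin{lem}\label{lem:equiv}
Conversely, a solution of \textit{FBPL} gives a solution of \textit{FBPC}.
\end{lem}

\begin{proof}
Let $r=\eta w$. We must show that \eqref{dr} holds and that $r=r_-$ on the front; the computations above can then be reversed. By \eqref{weq}, $rr_\eta=\eta\tau-th'rV$. Since $\cH$ is bounded on $L^4$ and $h'V$ is small, difference quotients in \eqref{weq} give $w_t\in L^4$.

Put $e=rr_t+hrV$, which vanishes on the axis. The first equation of \eqref{lag} yields
\[
e_\eta=\eta\tau_t+h(rV)_\eta-th'(rV)_t=-th'(V/r)\,e .
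\]
As $L^4(\eta\dif\eta)\subset L^1(\dif\eta)$, Gronwall's inequality gives $e=0$. This proves \eqref{dr}. On the front, the first condition in \eqref{RH} now gives $\frac12(r^2-r_-^2)'=-h'V(r-r_-)$. Equivalently, $w^2-w_-^2=-\cH(h'V(w-w_-))$. Since $h'V$ is small, $w=w_-$.
\end{proof}

\section{The elliptic sub-problem in a thin domain}

Let $h\in C^1([0,1])$ satisfy $0<h\le L+1$ and $|h'|\le\delta_1$, where the small constant $\delta_1$ is fixed in Theorem \ref{thm:ell}. No constant in this section depends on $\min h$.

The \emph{cell} at $\eta$ is $I_\eta=\{\eta'\in[0,1]:|\eta'-\eta|\le h(\eta)\}$. Fix $\nu\in(1+\kappa,2)$. A \emph{weight} is a positive Lipschitz function $\varpi(\eta)$ such that $h|\varpi'|\le\delta_1\varpi$ and $\eta^{-\nu}\varpi$ is nonincreasing. Define
\[
\|g\|_\varpi=\sup_\eta\ \varpi(\eta)\bigg(\int_0^1\!\!\int_{I_\eta}|g|^4\eta'\dif\eta'\dif t\Big/\!\int_{I_\eta}\eta'\dif\eta'\bigg)^{1/4},
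\]
and write $\|g\|$ when $\varpi=1$. On each cell $h$ and $\varpi$ are almost constant. Comparable functions $h$ give equivalent norms.

For $g=g(\eta)$ and any interval $I\subset[0,1]$, a covering by cells with bounded overlap and H\"older's inequality give
\begin{equation}\label{int}
\int_I\varpi|g|\frac{\dif\eta}h\le C\|g\|_\varpi\Big(1+\int_I\frac{\dif\eta}h\Big).
\end{equation}
Since $\nu<2$, we have $\cH(1/\varpi)\le C/\varpi$. The same covering, together with Hardy's inequality on the cells next to the axis, therefore gives
\begin{equation}\label{hardy}
\sup_{\eta\ge h(\eta)}\varpi|\cH g|+\|\cH g\|_\varpi\le C\|g\|_\varpi,\qquad\sup\varpi|\cH g|\le C\sup\varpi|g| .
\end{equation}

Let $\cX$ be the space of pairs $\Phi=(P,V)\in W^{1,4}$ such that $P=0$ on $t=0,1$, $V=0$ on $\eta=0,1$, and $\int_0^1V\dif t=0$ for every $\eta$.

\begin{thm}\label{thm:ell}
If $\delta_1$ is small, then $\cM_h$ is an isomorphism from $\cX$ onto the space of $(g_1,g_2)\in L^4\times L^4$ with $\int_0^1g_1\dif t=0$. For every weight,
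\begin{equation}\label{ell}
\sup\varpi|\Phi|+\|D_h\Phi\|_\varpi\le C\|\cM_h\Phi\|_\varpi .
\end{equation}
\end{thm}

\begin{proof}
\textbf{Step 1: constant thickness $h=d$.} Put $x=td/\sqrt\omega$ and $\mathbf F=\omega^{-1/2}P\mathbf e_x+V\mathbf e_r$ on the 3-D cylinder of radius one. Then $\cM_d\Phi=g$ reads
\[
\nabla\cdot\mathbf F=g_1/d,\qquad\nabla\times\mathbf F=-g_2\mathbf e_\theta/(d\sqrt\omega).
\]
Extend $g_1$ evenly and $g_2$ oddly across the flat faces. We obtain periodic functions of $x$. As their period we choose a multiple of $2d/\sqrt\omega$ lying in a fixed compact subset of $(0,\infty)$.

As in \cite{FG}, we use two potentials. On the periodic cylinder solve $\Delta\Psi=g_1/d$ with zero Neumann data, and $\Delta\mathbf A=g_2\mathbf e_\theta/(d\sqrt\omega)$ with zero Dirichlet data. By symmetry, $\Psi$ is axisymmetric and even in $x$, while $\mathbf A$ is axisymmetric, parallel to $\mathbf e_\theta$ and odd in $x$. Hence $\nabla\cdot\mathbf A=0$, and $\mathbf F=\nabla\Psi+\nabla\times\mathbf A$ satisfies the equations and the boundary conditions. The mean of $V$ in $t$ has zero divergence, so it vanishes.

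The $W^{2,4}$ estimates for the Laplacian \cite{ADN} give
\begin{equation}\label{const}
\|D_d\Phi\|_{L^4}\le C\|\cM_d\Phi\|_{L^4},
\end{equation}
with $C$ independent of $d$. The solution is unique, since for $g=0$ the field $\mathbf F$ is the gradient of a harmonic function with zero Neumann data.

\textbf{Step 2: the estimate.} Let $a=\|D_h\Phi\|_\varpi$. Each component of $\Phi$ has a zero on every segment $\eta=\text{const}$. Rescale $\eta$ by the local value of $h$ and apply Morrey's inequality, in three dimensions near the axis and in two elsewhere. This gives $\sup\varpi|\Phi|\le Ca$.

Fix $\eta_0$ and $R\ge2$. Put $h_0=h(\eta_0)$, and suppose $\delta_1\le R^{-2}$. Let $\chi(\eta)$ be a cut-off equal to $1$ on $I_{\eta_0}$, supported in $|\eta-\eta_0|\le Rh_0$, with $h_0|\chi'|\le C/R$. On this interval $h/h_0=1+O(1/R)$ and $\varpi$ is comparable to $\varpi(\eta_0)$. There
\[
|\cM_{h_0}(\chi\Phi)|\le|\cM_h\Phi|+CR^{-1}(|D_h\Phi|+|\Phi|).
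\]
The $\eta\dif\eta$-measure of the interval is at most $CR^2$ times that of $I_{\eta_0}$. Apply \eqref{const} to $\chi\Phi\in\cX$ and take the supremum over $\eta_0$:
\[
a\le CR^{1/2}\big(\|\cM_h\Phi\|_\varpi+a/R\big).
\]
We fix $R$ large and then $\delta_1$, and obtain \eqref{ell}.

\textbf{Step 3.} Surjectivity follows by the method of continuity along $\theta h+(1-\theta)h(0)$, $0\le\theta\le1$.
\end{proof}

\section{A priori estimates and comparison of two solutions}

\subsection{Slow and fast variables.}
Let $\sigma/L\le\varepsilon\le\rs$ and $\mu=\varepsilon^2/\sigma$. We introduce unknowns $X(\eta)$, $\Phi=(\tilde P,\tilde V)$ and $\hat w$ by
\begin{equation}\label{split}
\begin{aligned}
V&=\eta\varphi'(L-th)-\varepsilon X/\fb+\sigma\tilde V,\qquad\textstyle\int_0^1\tilde V\dif t=0,\\
P&=t\,\Pi(V,U^h_-)+(1-t)\sigma\fa P_{\rm e}(\eta w(0,\eta))+\sigma\tilde P,\qquad w=1+\sigma\hat w,
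\end{aligned}
\end{equation}
and we eliminate $s$ by \eqref{bc1}. The boundary conditions for $P$ and $V$ say exactly that $\Phi\in\cX$ and $X(0)=X(1)=0$. For $\hat w$ we use the Banach algebra of functions with $\hat w$ and $\eta\hat w_\eta$ continuous. The operator $\cH$ maps continuous functions boundedly into it, because $\eta(\cH g)_\eta=2g-2\cH g$.

Let $J$ be the list of $h,\ h'/\varepsilon,\ X,\ \Phi,\ \hat w,\ \eta\hat w_\eta$ and their traces on $t=0,1$. Let $J'$ be the list of $(\varepsilon h/\sigma)(X',X/\eta)$ and $D_h\Phi$.

The letter $A$ denotes any function of $(t,\eta)$ and of the indicated arguments whose derivatives up to order four, including those in $\lambda$ and $\log\varepsilon$, are bounded on bounded sets uniformly for small $\sigma$. The letter $\cE$ denotes a sum of an expression $A(J)+A(J)\cdot J'$ and the $t$-mean of such an expression. Finally let
\[
\cG(h,\eta)=\fb\Big(\fa P_{\rm e}(\eta)-(1-\dot k)T(L-h,\eta)-2\int_{L-h}^L\Theta\Big).
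\]
By Lemma \ref{lem:super},
\begin{equation}\label{meanG}
\cG(0,\cdot)=G,\qquad\int_0^1\eta\,\cG(d,\eta)\dif\eta=\fb\big(\lambda-\cR(L-d)\big).
\end{equation}

\begin{lem}\label{lem:form}
The remaining equations of \textit{FBPL} have the form
\begin{align}
(\varepsilon h/\sigma)\di X+\mu\kappa X^2+\cG(h,\eta)&=\varepsilon\cE,\label{s1}\\
h'/\varepsilon-X&=(\sigma/\varepsilon)A(h,X,\tilde V|_{t=1}),\label{s2}\\
\cM_h\Phi&=A(h)+\varepsilon\cE,\label{f1}\\
2\hat w+\sigma\hat w^2&=\cH\big(\tilde P+A(h,h'/\varepsilon,X)+\varepsilon A(J)\big).\label{f2}
\end{align}
The first two equations do not depend on $t$. The first component of the right side of \eqref{f1} has zero mean in $t$.
\end{lem}

\begin{proof}
We use Taylor's formula with $\sigma\le L\varepsilon$ and $\varepsilon^2\le\sigma$. By Lemmas \ref{lem:super} and \ref{lem:RH}, $V$ and $\Pi_V$ have the form $\varepsilon A(J)$, and
\[
\Pi(V,U_-^h)/\sigma=(1-\dot k)T(L-h,\eta)-\mu\kappa X^2/\fb+\varepsilon A(J).
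\]
Also $D_hF=\sigma\cE$ and $E=\varepsilon A(J)$. The first component of \eqref{pde}, divided by $\sigma$, is therefore
\[
\tilde P_t+h\di\tilde V-\frac{\varepsilon h}{\sigma\fb}\di X
=\fa P_{\rm e}(\eta)-(1-\dot k)T(L-h,\eta)+\frac{\mu\kappa}{\fb}X^2-2h\Theta(L-th)+\varepsilon\cE .
\]
Its mean in $t$ is \eqref{s1}, and the rest is the first component of \eqref{f1}.

In the second component of \eqref{pde}, the derivatives of $U_-^h$, $P_{\rm e}$ and $\varphi'$ contribute $\sigma A(h)+\sigma\varepsilon A(J)$. The term $th\Pi_VV_\eta$ is $\sigma\varepsilon\cE$. This completes \eqref{f1}. The condition $h'=\Xi$ is \eqref{s2}. Finally, $P-\sigma\tilde P$, $s-\bar s_+$, $V^2$ and $h'wV$ all have the form $\sigma A(h,h'/\varepsilon,X)+\sigma\varepsilon A(J)$. So \eqref{weq} is \eqref{f2}.
\end{proof}

We now drop the condition $X(1)=0$, which will later select the position. An \emph{$N$-flow} is a solution of \eqref{s1}--\eqref{f2} with $\Phi\in\cX$, $X(0)=0$ and $0<h\le L+1$, which satisfies
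\[
\sup|J|+\|J'\|\le N\qquad\text{when written with }\varepsilon=\rs .
\]
For small $\sigma$, an $N$-flow with $X(1)=0$ and $h<L$ solves \textit{FBPC}, by Lemma \ref{lem:equiv}. We take $\varepsilon=\rs$ unless the contrary is stated.

\subsection{The a priori estimate.}

\begin{lem}\label{lem:apriori}
There is $N$ such that, for small $\delta_0$ and $\sigma$, every solution of \textit{FBPC} is an $N$-flow.
\end{lem}

\begin{proof}
Let $m=\rs+\sup|F|$, which is small, and $m_1=\|D_hF\|$, which is finite. Put $x=\rs X$. By \eqref{weq}, \eqref{bc1} and \eqref{split}, $|h'|+|s-\bar s_+|+|w-1|+|x|\le Cm$.

\textbf{Step 1.} Write \eqref{split} as $F=F_0-(0,x/\fb)+\sigma\Phi$. We have $|F_0|\le Cm^2$. Since $(\eta w)_\eta=\tau/w$ on $t=0$, we also have
\[
|D_hF_0|+|E\cdot D_hF|\le C(m^2+m|D_hF|).
\]
Take the mean of the first equation of \eqref{pde} in $t$, and apply Theorem \ref{thm:ell} to what remains. This gives
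\[
\|h\di x\|+\sigma\sup|\Phi|+\sigma\|D_h\Phi\|\le C(m^2+mm_1).
\]
The same bound holds for $\|hx/\eta\|$, by \eqref{hardy} and the identity
\begin{equation}\label{id}
hx/\eta=\tfrac12\cH(h\di x+h'x).
\end{equation}
Hence $m_1\le C(m^2+mm_1)$, and all these quantities are $O(m^2)$. So are $P$, $s-\bar s_+$ and, by \eqref{weq}, $w-1$ and $\eta w_\eta$. It remains to prove $m\le C\rs$.

\textbf{Step 2.} Now $V=-x/\fb+O(m^2)$. The averaged equation and Lemma \ref{lem:RH} give
\[
h\di x+\kappa x^2=e,\qquad h'=x+O(m^2),\qquad\|e\|\le Ce_0,\quad e_0:=\sigma+m^3 .
\]
On the interval where $\eta\le h(\eta)$ we have $|x|\le Cm^2$ by \eqref{int}. Outside it, \eqref{id} and \eqref{hardy} give the one-sided bound
\[
hx/\eta=\tfrac12\cH\big(\beta x^2+e+O(m^3)\big)\ge-Ce_0 .
\]
Let $n=\max|x|$, and suppose that $n$ exceeds a large multiple of $m^2$. Since $x(0)=x(1)=0$, there is an interval $I$ on which $|x|\ge n/2$ and across which $x$ increases by $n/2$. It lies to the left of a positive maximum, or to the right of a negative minimum. On $I$ we have $\eta\ge h$, so $hx'\le-\kappa n^2/4+|e|+Ce_0$. By \eqref{int},
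\[
\frac n2\le\Big(Ce_0-\frac{\kappa n^2}4\Big)\int_I\frac{\dif\eta}h+Ce_0 .
\]
Thus $n\le C\sqrt{e_0}$, and this also holds if $n\le Cm^2$. Consequently $m\le\rs+C(n+m^2)\le C(\rs+m^{3/2})$, which gives $m\le C\rs$.
\end{proof}

\subsection{Comparison of two flows.}
Consider two $N$-flows with the same $\sigma$ and $\lambda$, where $N\ge3$. Write $\df g=g_1-g_2$ and $H_i=h_i/\rs$, and put
\[
\vartheta=\min\big\{1,\ |\log(h_1/h_2)|+|\df X|\big\},\qquad\chi=\chi_0(h_1/h_2).
\]
Here $\chi_0$ is a smooth cut-off, equal to $1$ on $[1/N,N]$ and supported in $[1/(2N),2N]$. Cells and weights refer to $h_1$, and constants may depend on $N$.

\begin{lem}\label{lem:comp}
For $\sigma\le\sigma_0(N)$ and every weight $\varpi$,
\[
\sup\varpi|\df J|+\|\chi\df{J'}\|_\varpi+\|\chi\df\cE\|_\varpi\le C\sup\varpi\vartheta .
\]
\end{lem}

\begin{proof}
Let $a$ be the sum of the first two terms, and $b=\sup\varpi\vartheta$. Where $\chi\neq1$ we have $\vartheta=1$, so $|\df J|\le C\vartheta$ there. On cells meeting the support of $\chi$, the functions $h_1$ and $h_2$ are comparable. Hence $\|\chi J_2'\|\le C$, and the form of $\cE$ gives $\|\chi\df\cE\|_\varpi\le Ca$. It suffices to show that each part of $a$ is at most $C(b+\rs a)$.

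For $\df h$ and $\df X$ this is clear, and for $\df{h'}/\rs$ it follows from \eqref{s2}. Next, $\chi\df\Phi\in\cX$, and \eqref{f1} gives
\[
|\cM_{h_1}(\chi\df\Phi)|\le C\vartheta(1+\chi|J_2'|)+\rs\chi|\df\cE| .
\]
Here we used that $h_1\chi'$ is bounded and vanishes unless $\vartheta=1$. Theorem \ref{thm:ell} now bounds $\df\Phi$ and $\chi\df{D_h\Phi}$. Then \eqref{f2} and \eqref{hardy} bound $\df{\hat w}$ and $\eta\df{\hat w_\eta}$. From \eqref{s1} we get
\begin{equation}\label{divX}
\|\chi H_1\di\df X\|_\varpi\le C(b+\rs a).
\end{equation}

It remains to estimate $\chi H_1\df X/\eta$. Let $\eta_0=\min\{1,H_1(0)/(20N)\}$. For $\eta>\eta_0$ we have $H_1/\eta\le C$, so this term is at most $C\vartheta$. On $[0,\eta_0]$ both $H_1$ and $H_2$ vary by at most $H_1(0)/20$. If $\chi\equiv1$ there, we use $\df X/\eta=\frac12\cH\di\df X$ with \eqref{hardy} and \eqref{divX}. Otherwise $\vartheta\ge\frac12$ on all of $[0,\eta_0]$, and the bounds $\|\chi J_i'\|\le C$ suffice.
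\end{proof}

\begin{lem}\label{lem:rigid}
For $\sigma\le\sigma_0(N)$, two $N$-flows with the same $\lambda$ and the same $h(0)$ coincide.
\end{lem}

\begin{proof}
Let $\zeta(\eta)=\int_0^\eta\dif\eta'/h_1$, $\varpi=e^{-\delta_1\zeta}$ and $b=\sup\varpi\vartheta$. We have $\vartheta(0)=0$. Let $\eta_*$ be the first point where $\vartheta=1$, or $\eta_*=1$ if there is none. Since $\varpi$ decreases, $b$ is attained in $[0,\eta_*]$. On this interval $\chi=1$, and
\[
\vartheta(\eta)\le\rs\int_0^\eta g\,\frac{\dif\eta'}{h_1},\qquad g=H_1\big|(\log(h_1/h_2))'\big|+H_1|\di\df X| .
\]
By Lemma \ref{lem:comp}, $\|\chi g\|_\varpi\le Cb$. Apply \eqref{int} on intervals of unit length in $\zeta$, and sum the geometric series. We find $\vartheta\le C\rs\,b/\varpi$ on $[0,\eta_*]$. Hence $b=0$, and then $\df J=0$ by Lemma \ref{lem:comp}.
\end{proof}

\section{The initial approximation near the exit}

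We study \eqref{ode}, writing $\eta$ for $r$. Two equivalent forms of the equation are
\begin{equation}\label{forms}
(\eta HH')'=\eta(\beta H'^2-G),\qquad(\eta W')'=-(1+\kappa)\eta GH^{-\beta},\quad W=H^{1+\kappa}.
\end{equation}
The second form shows that, for $\alpha>0$, there is a unique $C^2$ solution as long as $H$ stays positive. It depends smoothly on $(\alpha,\lambda)$. The vector $Y=(H/\eta,H')$ satisfies
\begin{equation}\label{plane}
\eta Y'=\mathbf f(Y,\eta):=\Big(Y_2-Y_1,\ -Y_2-\frac{\kappa Y_2^2+G(\eta)}{Y_1}\Big).
\end{equation}
Suppose $G(0)<0$, and define $c>0$ by $G(0)=-(1+\kappa)c^2$. Then $\mathbf f(\cdot,0)$ vanishes at $(c,c)$, where its derivative is
\[
\mathbf M_0=\begin{pmatrix}-1&1\\-1&-1-2\kappa\end{pmatrix},\qquad\text{with eigenvalues }-(1+\kappa)\pm i\sqrt{1-\kappa^2}.
\]

\begin{lem}\label{lem:cone}
The following holds locally uniformly for those $\lambda$ with $G(0)<0$. For each $\delta>0$ there are $R,\alpha_\delta>0$ such that
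\begin{equation}\label{near}
|Y-(c,c)|\le\delta\qquad\text{for }R\alpha\le\eta\le1/R,\quad0<\alpha\le\alpha_\delta .
\end{equation}
As $\alpha\to0$, $H$ converges in $C^1_{\rm loc}((0,1/R])$ to a solution with $Y(0+)=(c,c)$.
\end{lem}

\begin{proof}
First let $G\equiv G(0)$ and $\alpha=1$. By \eqref{forms}, $H$ is increasing and exists for all $\eta>0$. Also $\eta W'\ge\frac12(1+\kappa)^2c^2\eta^2H^{-\beta}$, so $H^2\ge\frac12c^2\eta^2$. As a function of $\log\eta$, the ratio $Z=W/(c\eta)^{1+\kappa}$ solves
\[
\ddot Z+2(1+\kappa)\dot Z+(1+\kappa)^2\big(Z-Z^{-\beta/(1+\kappa)}\big)=0 .
\]
The energy of this damped oscillator is nonincreasing, and $Z$ is bounded away from zero. So the forward orbit is precompact in $\{Z>0\}$. By LaSalle's principle it tends to the only equilibrium, $Z=1$. Thus $Y\to(c,c)$ as $\eta\to\infty$.

For general $G$, the functions $H(\alpha\,\cdot)/\alpha$ converge in $C^2_{\rm loc}$ to this solution as $\alpha\to0$. Take a small ellipse about $(c,c)$, which is a ball for a norm in which $e^{x\mathbf M_0}$ is $e^{-(1+\kappa)x}$ times a rotation. For large $R$ and small $\alpha$, $Y(R\alpha)$ lies in the ellipse. Since $G(\eta)-G(0)=O(\eta)$, the ellipse is forward invariant for $\eta\le1/R$. This proves \eqref{near}. Inside the ellipse, the difference of two solutions decays at least like $1/\eta$. So $Y(\eta)$ is Cauchy as $\alpha\to0$. The value of $Y(0+)$ follows because $\delta$ is arbitrary.
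\end{proof}

For $\alpha=0$ and $G(0)<0$ we let $H$ be this limit, continued to the right. Let $\cA$ be the set of $(\alpha,\lambda)$, $\alpha\ge0$, for which $H$ is defined and positive on $(0,1]$. By Lemma \ref{lem:cone}, $\cA$ is relatively open and $S=H'(1)$ is continuous on it. On compact subsets of $\cA$,
\begin{equation}\label{Hb}
C^{-1}(\alpha+\eta)\le H\le C(\alpha+\eta),\qquad|H'|+H|H''|+H|H'|/\eta\le C .
\end{equation}
For small $\alpha$ this follows from the rescaled convergence on $[0,R\alpha]$, from \eqref{near} on $[R\alpha,1/R]$, and from continuous dependence on $[1/R,1]$. For the other $\alpha$ it is clear.

\begin{lem}\label{lem:lin}
Let $(\alpha,\lambda)$, $\alpha>0$, lie in a compact subset of $\cA$, and take the cells of $h=\rs H$. For $g_1\in L^4$ and continuous $g_2$, the problem
\[
H\di\dot X+2\kappa H'\dot X+(\di H')\dot H=g_1,\qquad\dot H'-\dot X=g_2,\qquad\dot H(0)=\dot X(0)=0
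\]
has a unique solution. With $C$ independent of $\alpha$ and $\sigma$,
\[
\sup(|\dot H'|+|\dot X|)+\|H\dot X'\|+\|H\dot X/\eta\|\le C(\|g_1\|+\sup|g_2|).
\]
\end{lem}

\begin{proof}
The problem is a linear Volterra system, so it is uniquely solvable. Let $\|g_1\|+\sup|g_2|=1$. By \eqref{int}, $\int_I|g_1|\dif\eta/H\le C(1+\int_I\dif\eta/H)$. For $\eta'<\eta$ we have $|\dot X(\eta)|\le|\dot X(\eta')|+\int_{\eta'}^\eta|\di\dot X|$. So, by \eqref{Hb} and Gronwall's inequality, a bound for $|\dot X|+|\dot H|/H$ propagates across any interval on which $\int\dif\eta/H$ is bounded.

This leaves only the interval $[R\alpha,1/R]$ for small $\alpha$. There $(\dot H/\eta,\dot X)$ solves a linear system in the variable $\log\eta$ whose matrix is close to the stable matrix $\mathbf M_0$. The forcing has bounded integrals over unit intervals. Hence $|\dot X|+|\dot H|/H\le C$ on $[0,1]$. The other bounds follow from the equations, \eqref{id} and \eqref{hardy}.
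\end{proof}

\begin{lem}\label{lem:sign}
Let $G_0\not\equiv0$ be nondecreasing, and put $\lambda_1=\cR(L)$, $\lambda_3=\lambda_1+|G_0(0)|/(2\fb)$. For each $\alpha\ge0$ there is $\lambda_2\in(\lambda_1,\lambda_3)$ such that $\{\alpha\}\times[\lambda_1,\lambda_2]\subset\cA$ and $S(\alpha,\lambda_1)>0>S(\alpha,\lambda_2)$.
\end{lem}

\begin{proof}
For $\lambda_1\le\lambda<\lambda_3$ we have $G(0)<0$. By \eqref{forms}, $\eta W'$ first increases from $0$ and afterwards does not increase. So there are two cases. Either $H'\ge0$ on $(0,1]$, and then $(\alpha,\lambda)\in\cA$. Or $H'$ becomes negative, and it stays negative as long as $H$ exists. The set $O$ of parameters $\lambda$ of the second kind is open.

For $\lambda=\lambda_1$ we have $\int_0^\eta\eta'G\le0$. The first form in \eqref{forms} then gives $H'>0$ on $(0,1]$. So $S(\alpha,\lambda_1)>0$, and nearby $\lambda$ are not in $O$.

Suppose $\lambda\notin O$. Then $H''<0$ wherever $\kappa H'^2>|G(0)|$, while $\kappa H'(0+)^2<|G(0)|$. Hence $\kappa H'^2\le|G(0)|$, and
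\[
0\le H(1)H'(1)\le\frac\beta{2\kappa}|G(0)|-\fb(\lambda-\lambda_1).
\]
This is impossible near $\lambda_3$, where $G(0)\to0$. Thus $O$ is not empty. No point of $[\lambda_1,\inf O]$ is in $O$, so $\{\alpha\}\times[\lambda_1,\inf O]\subset\cA$. Since $\cA$ is open, any $\lambda_2\in O$ close to $\inf O$ has the required properties.
\end{proof}

\section{The nonlinear iteration}

\begin{prop}\label{prop}
{\rm(a)} There are $K,N$ such that, for small $\sigma$ and $K\rs\le d\le L$, there is an $N$-flow with $h(0)=d$. Written with $\varepsilon=\sigma/d$ and $\mu=\sigma/d^2$, it satisfies $\sup|J|+\|J'\|\le C$ and
\begin{equation}\label{Xa}
X(\eta)=-\frac1\eta\int_0^\eta\eta'\,\cG(d,\eta')\dif\eta'+O(\mu).
\end{equation}
The error remains $O(\mu)$ after up to three differentiations in $(\log d,\lambda)$.

{\rm(b)} For each compact $\mathcal K\subset\cA$ there is $N$ such that, for small $\sigma$ and all $(\alpha,\lambda)\in\mathcal K$ with $\alpha>0$, there is an $N$-flow with $h(0)=\alpha\rs$ and
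\begin{equation}\label{Xb}
|h'/\rs-H'|+|X-H'|\le C\rs .
\end{equation}
It depends continuously on $(\alpha,\lambda)$. The function $S_\sigma(\alpha,\lambda):=X(1)$ satisfies $|\partial_\lambda S_\sigma|\le C$. The constants and the smallness of $\sigma$ depend on $\mathcal K$, but not on $\alpha$. If $\mathcal K\subset\{\alpha>0\}$, then $S_\sigma-S=O(\rs)$ in $C^1$.
\end{prop}

\begin{proof}
In case (a) put $h_0=d$ and $\varepsilon=\sigma/d$. In case (b) put $h_0=\rs H$ and $\varepsilon=\rs$. We seek $h=h_0+\varepsilon\hat h$ with $\hat h(0)=0$. Using the cells of $h_0$, we measure the unknowns $\hat h$, $X$, $\Phi$, $\hat w$ by
\[
\sup|\hat h'|,\qquad\sup|X|+\|(\varepsilon h_0/\sigma)(X',X/\eta)\|,\qquad\sup|\Phi|+\|D_{h_0}\Phi\|,\qquad\sup(|\hat w|+|\eta\hat w_\eta|).
\]
The quantity $|h/h_0-1|$ is at most $\mu\sup|\hat h'|$ in case (a). In case (b) it is at most $C\sup|\hat h'|$, by \eqref{Hb}. We work on bounded sets on which it is at most $\frac12$. There the terms $A$ and $\cE$ are $C^3$ maps with uniform bounds, into the continuous functions and into the space normed by $\|\cdot\|$ respectively.

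\textbf{Step 1: the fast variables.} Given $(\hat h,X)$, solve \eqref{f1} for $\Phi$ by Theorem \ref{thm:ell}. Insert the result into the term $\tilde P$ of \eqref{f2}, and solve for $2\hat w$. The resulting map of $(\Phi,\hat w)$ is a bounded constant plus a map of size $O(\varepsilon)$ in $C^3$. So it is a contraction on a fixed large ball. Since $\cM_h$ is affine in $h$, the fixed point is a $C^3$ function of $(\hat h,X)$ and of the parameters, with uniform bounds. We substitute it into \eqref{s1}--\eqref{s2}.

\textbf{Step 2: case (a).} Here $\varepsilon=\mu d$ and $\varepsilon h/\sigma=1+\mu\hat h$. Step 1 gives $\Phi=\cM_d^{-1}A(d)+O(\mu)$. Equations \eqref{s1}--\eqref{s2} become
\[
\di X=-\cG(d,\cdot)+O(\mu),\qquad\hat h'=X+dA(d,X)+O(\mu).
\]
The error terms are $O(\mu)$ in $C^3$ as functions of $(\hat h,X,\log d,\lambda)$; here we keep the norms fixed while $d$ varies by a bounded factor. By \eqref{int} and \eqref{hardy}, the inverse $g\mapsto\frac\eta2\cH g$ of $\di$ is bounded. We solve the first equation for $X$ and then the second for $\hat h$. For $\mu\le K^{-2}$ with $K$ large, this is a contraction on a fixed large ball. This proves (a).

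\textbf{Step 3: case (b).} Now $\mu=1$ and $h=\rs(H+\hat h)$. Equations \eqref{s1}--\eqref{s2} become
\[
(H+\hat h)\di X+\kappa X^2+G=O(\rs),\qquad H'+\hat h'-X=O(\rs),
\]
with errors measured in $C^3$ as before. The left sides form a quadratic map which vanishes at $(\hat h,X)=(0,H')$. Its second derivative is bounded by \eqref{Hb}. Its first derivative at that point has a uniformly bounded inverse by Lemma \ref{lem:lin}. The contraction principle gives a solution within distance $C\rs$, which proves \eqref{Xb}.

Now keep the norms fixed and vary the parameters slightly. The implicit function theorem gives $C^1$ dependence. By Lemma \ref{lem:rigid}, the flows so obtained agree with those constructed at the nearby parameters. If only $\lambda$ varies, we may keep $h_0$ fixed, and the derivative is bounded uniformly because $\partial_\lambda G=2\fb$. On compact subsets of $\{\alpha>0\}$, the equations differ by $O(\rs)$ in $C^2$ from those solved by the smooth family $H$. This gives the last assertion.
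\end{proof}

\section{The admissible positions}

\subsection{The position equations.}

\begin{lem}\label{lem:exit}
Fix $K'>0$, and let $\sigma$ be small. A solution of \textit{FBPC} with $d\le K'\rs$ satisfies $\lambda\ge\cR(L)-C\rs$. If $G_0\not\equiv0$, it satisfies $\lambda\ge\cR(L)+c(K')$ with $c(K')>0$. If $\lambda$ is fixed and $\min G>0$, there is no such solution.
\end{lem}

\begin{proof}
By Lemma \ref{lem:apriori}, $X$ and $H_1=h/\rs$ are bounded. From \eqref{s1}--\eqref{s2},
\[
H_1\di X=-\kappa X^2-G+e_1,\qquad(\eta H_1X)'=\eta(\beta X^2-G+e_2),\qquad\|e_i\|\le C\rs .
\]
Let $n^2=\int_0^1\eta X^2\dif\eta$. Since $X(1)=0$, the second equation gives $\fb(\lambda-\cR(L))=\beta n^2+O(\rs)$. It also gives
\[
\Big|\int_0^\eta\eta'G_0\dif\eta'\Big|\le C\big(n^2+\eta|X(\eta)|+\rs\big).
\]
Integrating in $\eta$, we see that $n$ is bounded below if $G_0\not\equiv0$. This proves the first two claims. Next, $H_1$ is almost constant on cells, so $\int\eta|e_1|/H_1\le C\rs\int\eta/H_1$. If $\min G>0$, the first equation then gives $X(1)=\int_0^1\eta\di X\dif\eta<0$, which is impossible.
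\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemmas \ref{lem:apriori} and \ref{lem:rigid}, a solution is determined by $(d,\lambda)$. It equals the flow of Proposition \ref{prop} whenever that flow is defined. The bounds in (i) follow from \eqref{split}, using Proposition \ref{prop}(a) when $d\ge K\rs$. Part (iii) follows from Proposition \ref{prop}(b).

By \eqref{Xa} and \eqref{meanG}, $X(1)=-\fb(\lambda-\cR(L-d))+O(\mu)$, with derivatives. After enlarging $K$, the equation $X(1)=0$ has exactly one root $\lambda=\Lambda_\sigma(d)$, and
\begin{equation}\label{Lam}
\big|(d\partial_d)^i\big(\Lambda_\sigma(d)-\cR(L-d)\big)\big|\le C\sigma/d^2,\qquad0\le i\le3 .
\end{equation}
Since $|h'|\le C\sigma/d$, we have $h<L$ if $d\le L-C\sigma$. The intermediate value theorem on $[\sigma^{1/3},L-C\sigma]$ gives the existence range in (ii).

Finally, multiply \eqref{s1} by $\eta$ and integrate by parts. Here $X(1)=0$ and $(\varepsilon h/\sigma)'=\mu(X+O(d))$. We obtain
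\begin{equation}\label{Lam2}
\Lambda_\sigma(d)=\cR(L-d)+\frac{\mu\beta}{\fb}\int_0^1\eta X^2\dif\eta+O(\mu d).
\end{equation}
As $\mu d\le\rs$, this and Lemma \ref{lem:exit} exclude $\lambda<\cR_*-C\rs$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Here $\cR$ is strictly decreasing and $\cR_*=\cR(L)$.

(i) For $\lambda=\Lambda_\sigma(d)$ we have $\cG(d,\cdot)=G_0+O(\mu+d)$. So \eqref{Xa} and \eqref{Lam2} give
\begin{equation}\label{Lam3}
\Lambda_\sigma(d)=\cR(L-d)+\frac\sigma{d^2}\big(Q+e(d)\big),\qquad e=O(\mu+d).
\end{equation}
By \eqref{Lam}, $e$ is bounded in $C^3$ as a function of $\log d$. By interpolation, its first two derivatives in $\log d$ are $O((\mu+d)^{1/3})$. Hence, on $[K'\rs,d_1]$,
\[
\Lambda_\sigma'=\dot k\Theta(L-d)-(2Q+o(1))\frac{\sigma}{d^3},\qquad\Lambda_\sigma''=O(1)+(6Q+o(1))\frac{\sigma}{d^4},
\]
where $o(1)$ is as small as we wish once $K'$ is fixed large and $d_1$ is fixed small.

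For small $\sigma$, $\Lambda_\sigma'$ is negative at the left end and positive at the right end. At a critical point $d$ is comparable to $\sigma^{1/3}$, so $\Lambda_\sigma''>0$. Thus there is exactly one critical point, and it is a minimum. Call the minimum value $\lambda_\sigma^\flat$. For $d$ comparable to $\sigma^{1/3}$, \eqref{Lam3} reads
\[
\Lambda_\sigma(d)=\cR_*+\dot k\Theta(L)d+Q\sigma/d^2+O(\sigma^{2/3}).
\]
Minimizing gives the formula for $\lambda_\sigma^\flat$.

Choose $c_0>0$ smaller than both $c(K')$ and $\cR(L-d_1)-\cR_*$. By Lemma \ref{lem:exit} and \eqref{Lam}, every solution with $d\le K'\rs$ or $d\ge d_1$ has $\lambda>\cR_*+c_0$. This includes the two ends of the interval, and the count follows.

(ii) Since $G>0$, we have $\lambda>\cR_*$. By \eqref{Lam} we can fix $K'$ and $d_1$ so that $\Lambda_\sigma<\lambda$ on $[K'\rs,d_1]$ and $\cR(L-d_1)<\lambda$. Lemma \ref{lem:exit} excludes $d\le K'\rs$. On $[d_1,L]$, $\Lambda_\sigma$ converges in $C^1$ to $\cR(L-\cdot)$. The limit equation has one simple interior root if $\lambda<\cR^*$, and none if $\lambda>\cR^*$.
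\end{proof}

\subsection{Infinitely many positions.}

\begin{lem}\label{lem:wind}
Let $\{0\}\times[\lambda_1,\lambda_2]\subset\cA$. There is $\sigma_0>0$ such that the following holds for $\sigma\le\sigma_0$ and $\lambda\in[\lambda_1,\lambda_2]$. For each small $\alpha_1>0$ there are $\alpha_2\in(0,\alpha_1)$ and $c_1>0$ such that, for all sufficiently small $\alpha'>0$,
\[
\min_{[\alpha_2,\alpha_1]}S_\sigma(\cdot,\lambda)+c_1\le S_\sigma(\alpha',\lambda)\le\max_{[\alpha_2,\alpha_1]}S_\sigma(\cdot,\lambda)-c_1 .
\]
\end{lem}

\begin{proof}
Apply Proposition \ref{prop}(b) on a rectangle $[0,\alpha_0]\times[\lambda_1,\lambda_2]\subset\cA$, and let $\theta=1/(2N+2)$. We compare flow $1$, with parameter $\alpha$, and flow $2$, with parameter $\alpha'\le\theta\alpha$. Constants denoted by $C$ or $C_1$ do not depend on $\alpha$, $\alpha'$ or $\sigma$.

\textbf{Step 1: the equation for the difference.} Put $\eta_1=\theta\alpha$, and use the variable $x=\log\eta\in[x_1,0]$, $x_1=\log\eta_1$. Let
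\[
Y^i=(H_i/\eta,X_i),\qquad Z=Y^1-Y^2 .
\]
Since $|H_i'|\le N$, the first component of $Z$ satisfies $Z_1(x_1)\ge\theta^{-1}-2N-1=1$. By \eqref{Hb} and \eqref{Xb}, both $H_i$ are comparable to $\eta$ on $[\eta_1,1]$. Thus $\vartheta\le C|Z|$ there. We use Lemma \ref{lem:comp} with a larger $N$, chosen so that $\chi=1$ on $[\eta_1,1]$.

By \eqref{s1}--\eqref{s2}, each $Y^i$ solves \eqref{plane} up to the error
\[
\rs\,\Big(A(h,X,\tilde V|_{t=1}),\ \frac\eta{H_i}\Big(\cE-\frac{\cG(\rs H_i,\eta)-G(\eta)}{\rs}\Big)\Big).
\]
Subtracting the two equations, we get
\begin{equation}\label{Z}
\frac{\dif Z}{\dif x}=\mathbf M(x)Z+\rs\,\mathbf e(x),\qquad\mathbf M=\int_0^1D_Y\mathbf f(Y^2+\varsigma Z,\eta)\dif\varsigma .
\end{equation}
The matrix $\mathbf M$ is bounded. For small $\alpha$ and $\sigma$, \eqref{near} and \eqref{Xb} show that it is within $C\delta$ of $\mathbf M_0$, except on two intervals of bounded length. Fix $\nu'\in(1+\kappa,\nu)$, and then fix $\delta$ small. The propagator of $\mathbf M$ between any $x$ and $x'$, in either direction, then has norm at most $C_1e^{\nu'|x-x'|}$.

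Define the envelope
\[
Z^*(x)=\max_{x_1\le x'\le0}e^{-\nu|x-x'|}|Z(x')|>0,\qquad\text{so that}\quad Z^*(x')\le e^{\nu|x-x'|}Z^*(x).
\]
For fixed $x$, the function $\varpi(\eta)=\exp(-\nu|x-\log\max\{\eta,\eta_1\}|)$ is a weight, because $h_1\le C\rs\,\eta$ for $\eta\ge\eta_1$. For $\eta\le\eta_1$ we have $\vartheta\le1\le|Z(x_1)|$. Hence $\sup\varpi\vartheta\le CZ^*(x)$. Lemma \ref{lem:comp} and \eqref{int} give
\begin{equation}\label{err}
\int_{[x-1,x+1]\cap[x_1,0]}|\mathbf e|\dif x'\le CZ^*(x).
\end{equation}

\textbf{Step 2: $Z^*\le2C_1|Z|$.} Choose $\ell$ with $e^{(\nu-\nu')\ell}>2C_1$. Given $x$, let $x'$ realize the maximum defining $Z^*(x)$. Then $Z^*(x')\le e^{\nu|x-x'|}Z^*(x)=|Z(x')|$. For $|x''-x'|\le\ell$, Duhamel's formula and \eqref{err} give
\[
|Z(x')|\le C_1e^{\nu'|x'-x''|}|Z(x'')|+C\rs\,|Z(x')| .
\]
For small $\sigma$ it follows that $|Z(x')|\le2C_1e^{\nu'|x'-x''|}|Z(x'')|$.

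Suppose $|x-x'|>\ell$, and take $x''$ between $x$ and $x'$ at distance $\ell$ from $x'$. Then $e^{-\nu|x-x''|}|Z(x'')|>Z^*(x)$, a contradiction. So we may take $x''=x$, and the claim follows. In particular $Z$ never vanishes, and at the wall $x=0$,
\begin{equation}\label{low}
|Z(0)|\ge(\theta\alpha)^\nu/(2C_1).
\end{equation}

\textbf{Step 3: the winding.} Let $\phi(x)$ be the continuous argument of $Z(x)$ with $|\phi(x_1)|<\pi/2$. We have
\[
\det(Z,\mathbf M_0Z)=-(Z_1^2+2\kappa Z_1Z_2+Z_2^2)\le-\beta|Z|^2 .
\]
By \eqref{err} and Step 2, the last term of \eqref{Z} changes $\phi$ by at most $C\rs$ on each unit interval. If $\delta$ and $\sigma$ are small compared with $\beta$, then
\[
-C\log(1/\alpha)-C\le\phi(0)\le-\tfrac\beta2\log(1/\alpha)+C .
\]
For fixed $\alpha'$, the angle $\phi(0)$ is continuous in $\alpha$. Given $\alpha_1$, we can therefore choose $\alpha_2$ so that, for every $\alpha'\le\theta\alpha_2$, this angle varies by more than $2\pi$ as $\alpha$ runs through $[\alpha_2,\alpha_1]$. So $Z(0)$ takes both directions $(0,\pm1)$. Its second component is $S_\sigma(\alpha,\lambda)-S_\sigma(\alpha',\lambda)$. By \eqref{low}, the lemma holds with $c_1=(\theta\alpha_2)^\nu/(2C_1)$.
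\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(i) By Lemma \ref{lem:sign}, each point of $[0,K]$ has a compact neighbourhood $I$ in $[0,\infty)$ and a number $\lambda_2$ with the following properties: $I\times[\lambda_1,\lambda_2]\subset\cA$, and $S(\cdot,\lambda_1)>0>S(\cdot,\lambda_2)$ on $I$. Finitely many such neighbourhoods cover $[0,K]$. By \eqref{Xb}, $S_\sigma$ has the same signs for small $\sigma$, with a margin independent of $\alpha$. So $S_\sigma(\alpha,\cdot)$ has a zero for every $\alpha\in(0,K]$. The positions $d\ge K\rs$ are given by Theorem \ref{thm:A}(ii).

(ii) Take the neighbourhood of $\alpha=0$, and fix a small $\sigma$. Choose $\alpha_n'\to0$ and $\lambda_n'\in[\lambda_1,\lambda_2]$ with $S_\sigma(\alpha_n',\lambda_n')=0$. Along a subsequence $\lambda_n'\to\lambda_\sigma$. Since $|\partial_\lambda S_\sigma|\le C$, we have $S_\sigma(\alpha_n',\lambda_\sigma)\to0$. In particular $\lambda_1<\lambda_\sigma<\lambda_2$.

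Apply Lemma \ref{lem:wind} with $\lambda=\lambda_\sigma$ and $\alpha'=\alpha_n'$, where $n$ is so large that $|S_\sigma(\alpha_n',\lambda_\sigma)|<c_1$. It shows that the continuous function $S_\sigma(\cdot,\lambda_\sigma)$ takes both signs on $[\alpha_2,\alpha_1]$. As $\alpha_1$ is arbitrarily small, this function has a sequence of positive zeros tending to $0$. Each zero $\alpha$ gives a solution of \textit{FBPC} with $d=\alpha\rs$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $P_0=0$. With $\dot w$ as in Lemma \ref{lem:super}, the function $\psi=\dot w_{\xi\xi}-\Theta'(\xi)$ has zero initial and boundary values on the unit ball of $\mathbb R^4$. It solves
\[
\Delta\psi=(\bar M_-^2-1)(\psi_{\xi\xi}+\Theta''').
\]
The energy estimate for $\psi_{\xi\xi}$ gives $\|\psi_{\xi\xi}\|_{H^1}\le C\int_0^L|\Theta^{(5)}|\le CL^{-4}$, with $C$ independent of $L$. Elliptic regularity then gives $\sup|\psi|\le C\|\psi\|_{H^3}\le CL^{-3}$. By \eqref{G} and \eqref{Teta},
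\[
G_0'(\eta)=\fb(\bar M_-^2-1)(\dot k-1)\,\eta\,\big(L^{-1}\Theta_1'(1)+O(L^{-3})\big).
\]
For large $L$ this is positive on $(0,1]$, so Theorem \ref{thm:B} applies. Moreover $0<\lambda_\sigma-\cR_*\le C/L$, whereas $\cR^*-\cR_*=\dot kL\int_0^1\Theta_1$. Hence $\lambda_\sigma\in(\cR_*,\cR^*)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, \emph{Comm. Pure Appl. Math.} 12 (1959), 623--727.

\bibitem{CF} G.-Q. Chen, M. Feldman, Multidimensional transonic shocks and free boundary problems for nonlinear equations of mixed type, \emph{J. Amer. Math. Soc.} 16 (2003), 461--494.

\bibitem{CoF} R. Courant, K. O. Friedrichs, \emph{Supersonic Flow and Shock Waves}, Interscience, New York, 1948.

\bibitem{FG} B. Fang, X. Gao, On admissible positions of transonic shocks for steady Euler flows in a 3-D axisymmetric cylindrical nozzle, \emph{J. Differential Equations} 288 (2021), 62--117; arXiv:2009.11492.

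\bibitem{FGX} B. Fang, X. Gao, W. Xiang, Uniqueness of transonic shock solutions for two-dimensional steady compressible Euler flows in an expanding nozzle, arXiv:2502.06199.

\bibitem{FGXZ} B. Fang, X. Gao, W. Xiang, Q. Zhao, Transonic shock solutions for steady 3-D axisymmetric full Euler flows with large swirl velocity in a finite cylindrical nozzle, arXiv:2407.09917.

\bibitem{FX} B. Fang, Z. Xin, On admissible locations of transonic shock fronts for steady Euler flows in an almost flat finite nozzle with prescribed receiver pressure, \emph{Comm. Pure Appl. Math.} 74 (2021), 1493--1544.

\bibitem{GW} Z. Guo, J. Wei, Infinitely many turning points for an elliptic problem with a singular non-linearity, \emph{J. London Math. Soc.} 78 (2008), 21--35.

\bibitem{JL} D. D. Joseph, T. S. Lundgren, Quasilinear Dirichlet problems driven by positive sources, \emph{Arch. Rational Mech. Anal.} 49 (1973), 241--269.

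\bibitem{Ki} K. Kirchg\"assner, Wave-solutions of reversible systems and applications, \emph{J. Differential Equations} 45 (1982), 113--127.

\bibitem{Ko} P. Korman, Global solution curves for self-similar equations, arXiv:1610.05152.

\bibitem{LXY} J. Li, Z. Xin, H. Yin, The existence and monotonicity of a three-dimensional transonic shock in a finite nozzle with axisymmetric exit pressure, \emph{Pacific J. Math.} 247 (2010), 109--161.

\bibitem{Mi} A. Mielke, Reduction of quasilinear elliptic equations in cylindrical domains with applications, \emph{Math. Methods Appl. Sci.} 10 (1988), 51--66.

\bibitem{PR} H. Park, H. Ryu, Transonic shocks for 3-D axisymmetric compressible inviscid flows in cylinders, arXiv:1910.10607.

\bibitem{ST} Y. Shibata, Y. Tsutsumi, Local existence of solution for the initial boundary value problem of fully nonlinear wave equation, \emph{Nonlinear Anal.} 11 (1987), 335--365.

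\bibitem{WXX} S. Weng, C. Xie, Z. Xin, Structural stability of the transonic shock problem in a divergent three-dimensional axisymmetric perturbed nozzle, \emph{SIAM J. Math. Anal.} 53 (2021), 279--308.

\bibitem{WY} S. Weng, W. Yang, Stability of steady transonic shocks with constant states in 3D rectangular nozzles under small external forces, arXiv:2610.07586.

\bibitem{Z} Z. Zhang, Transonic shocks for steady Euler flows with rotating effect in two-dimensional almost flat nozzles, arXiv:2604.17223.

\end{thebibliography}

\end{document}
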